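\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheoremstyle{break}{9pt}{9pt}{\itshape}{}{\bfseries}{.}{\newline}{}
\theoremstyle{break}
\newtheorem*{unico}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Pic{\operatorname{Pic}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title{Sharp vanishing for line bundles on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Knutsen--Lopez criterion for the vanishing of $H^1(L)$ from K3 surfaces to projective hyperk\"ahler manifolds. On fourfolds we obtain necessary and sufficient numerical conditions, in terms of negative divisors and Lagrangian planes. In every dimension these conditions are sufficient, and the planes can be ignored after a sequence of flops, where the criterion is again necessary and sufficient and controls all higher cohomology. We also answer the question of Knutsen and Lopez on chains of rational curves.
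\end{abstract}

\maketitle

\section{Introduction}

On a complex projective manifold with trivial canonical class, the Kawamata--Viehweg theorem kills the higher cohomology of big and nef line bundles. It is natural to ask exactly how far beyond the nef cone this vanishing persists.

For K3 and Enriques surfaces the answer was found by Knutsen and Lopez \cite{kl}. Apart from multiples of elliptic pencils, an effective line bundle $L$ with $L^2\geq 0$ has $H^1(L)\neq 0$ precisely when $\Delta.L\leq -2$ for some effective $\Delta$ with $\Delta^2=-2$. The later results closest to theirs also concern surfaces: Enokizono \cite{en} describes $H^1(K_X+L)$, for $L$ big, through an integral Zariski decomposition, and Brodie and Constantin \cite{bc} compute $h^0$ of big line bundles on K3 surfaces. In higher dimension, a criterion of the same shape had been proved by Broer \cite{br} for cotangent bundles of flag varieties. On a compact hyperk\"ahler manifold of dimension $2n$, Verbitsky \cite{ve} proved that a nontrivial line bundle in the closed positive cone has no cohomology in degrees above $n$, but we know of no earlier sharp criterion in lower degrees.

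In this note we give such a criterion. Throughout, $X$ is a projective hyperk\"ahler (that is, irreducible holomorphic symplectic) manifold of dimension $2n$, $q$ is its Beauville--Bogomolov form and $H$ is an ample divisor. We write $L>0$ if $L$ is effective and nontrivial. Such an $L$ has a Boucksom--Zariski decomposition $L\sim_{\QQ}P+N$, recalled in Section 2, whose positive part $P$ becomes nef after finitely many flops.

The statement requires some terminology.

\begin{defn}\label{def:plane}
A {\bf model} of $X$ is a projective hyperk\"ahler manifold with a birational map to $X$. We identify divisors and line bundles on all models; this preserves $q$, $h^0$ and $\chi$. A {\bf contraction} is a birational morphism onto a normal projective variety. It is {\bf flopping} if it is small and has relative Picard number one.

A class $\ell\in H_2(X,\ZZ)$ is a {\bf plane class} if there are a projective hyperk\"ahler manifold $X'$, a flopping contraction $f:X'\to Y$ and a parallel transport Hodge isometry from $X$ to $X'$ (for instance the one induced by a birational map) taking $\ell$ to the class of a line in the fibre of $f$ over a general point of a codimension four component of $\Sing Y$. Such a fibre is always a plane, see Lemma \ref{planes}.
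\end{defn}

Only when $q(L)=0$ we need the following property.

\begin{itemize}
\item[(SYZ)] On every hyperk\"ahler deformation of $X$, each primitive nef line bundle with $q=0$ is the pull-back of $\O_{\PP^n}(1)$ by a Lagrangian fibration.
\end{itemize}

It holds for K3 surfaces and for all known deformation types \cite[Thm.1.3]{dhmv}. Its ingredients have been announced in general in \cite{o1,o2,kos,kv}, which we do not use.

\begin{unico}
Let $L>0$ be a line bundle on $X$ with $q(L)\geq 0$, and let $P$ be its positive part. If $q(L)=0$, assume {\rm (SYZ)}. Consider the conditions:
\begin{itemize}
\item[(i)] $q(L)=0$ and $L$ is not primitive;
\item[(ii)] $q(\Delta,L)\leq q(\Delta)<0$ for some divisor $\Delta>0$;
\item[(iii)] $L.\ell\leq -3$ for some plane class $\ell$ with $H.\ell>0$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] If {\rm (i)} or {\rm (ii)} occurs, then $h^0(L)>\chi(L)$ and $H^1(X',L)\neq 0$ on every model $X'$. If neither occurs, then $H^i(X',L)=0$ for all $i>0$ on every model $X'$ on which $P$ is nef.
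\item[(b)] If none of {\rm (i)}, {\rm (ii)}, {\rm (iii)} occurs, then $H^1(X,L)=0$.
\item[(c)] If $\dim X=4$, then $H^1(X,L)=0$ exactly when none of {\rm (i)}, {\rm (ii)}, {\rm (iii)} occurs, and in that case $H^i(X,L)=0$ for all $i>0$.
\end{itemize}
\end{unico}

Thus we have necessary and sufficient conditions for $H^1(L)=0$ on all fourfolds, and in every dimension when $P$ is nef or $X$ has no plane classes. We also have them for $h^0(L)=\chi(L)$ in every dimension. One implication is left open: we do not prove that (iii) alone forces $H^1(L)\neq 0$ when $\dim X\geq 6$, although the bound $-3$ is the right one there too (Remark \ref{open}).

Condition (ii) can be tested on a finite root system attached to $L$ (Corollary \ref{roots}). On a K3 surface $P$ is nef and the roots have square $-2$, so that (a) gives back the criterion of \cite{kl}. None of these roots is superfluous, and this answers in the negative the question, raised in \cite[Rem.2.3]{kl}, whether chains of rational curves suffice (Remark \ref{chains}).

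The proof also yields a formula for $h^0$ of every big line bundle (Corollary \ref{h0}) and a version for Enriques manifolds (Corollary \ref{enriques}). For fourfolds of $K3^{[2]}$ type the criterion becomes a list of three inequalities (Corollary \ref{k32}). For example, let $D$ be big and nef on a K3 surface $S$ and let $2\delta$ be the exceptional divisor of $S^{[2]}$. Then $H^1(S^{[2]},D-3\delta)$ is the cokernel of the Gaussian map $\bigwedge^2H^0(D)\to H^0(\Omega^1_S(2D))$ (compare \cite{ro}), so the list decides the surjectivity of this map whenever $D^2\geq 18$.

That (ii) gives extra sections is the Riemann--Roch argument of \cite{kl}, combined with the monotonicity of the Riemann--Roch polynomial, which was used for base divisors by Rie\ss\ \cite{ri} and proved by Jiang \cite{ji}. For the vanishing we use semismallness and local duality to show that the obstructions can be detected in codimension two and four.

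\section{Proof of the Theorem}

We begin with the known results that we use. We identify $H_2(X,\QQ)$ with $H^2(X,\QQ)$ by means of $q$. For deformations, the local Torelli theorem and the projectivity criterion we refer to \cite{hu}.

(A) {\it Riemann--Roch.} For a line bundle $M$, the number $\chi(M)$ is a polynomial in $q(M)$ with positive coefficients and constant term $n+1$ \cite[Thm.1.1]{ji}. If $q(M)\geq 0$ and $q(M,H)>0$, then $H^i(M)=0$ for $i>n$ \cite[Thm.1.7]{ve}.

(B) {\it Zariski decomposition} (\cite[\S 4]{bo}, \cite[Lemma 2.2, Thm.3.1, Cor.3.2]{mz}). Distinct prime divisors pair nonnegatively under $q$. An effective $\QQ$-divisor is uniquely a sum $P+N$ of effective $\QQ$-divisors such that $q(P,E)\geq 0$ for all prime divisors $E$, $q(P,N)=0$, and the components of $N$ have negative definite Gram matrix. The part $N$ depends only on the class of the divisor, which is big if and only if $q(P)>0$.

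The minimal model program for $P$ with scaling of $H$ is a finite sequence of flops between models, and ends with one on which $P$ is nef \cite[Thm.4.1 and proof of Thm.1.2]{mz}. The curves contracted at each step are negative on $P$ and trivial on $P+\lambda H$ for some $\lambda>0$, so they are positive on $H$.

(C) {\it Reflections} \cite[Thm.1.1, Cor.3.6]{ma2}. For a class $\Delta$ with $q(\Delta)<0$ put $\Delta^\vee=-2\Delta/q(\Delta)\in H_2(X,\QQ)$. If $E$ is a prime divisor with $q(E)<0$, then $E^\vee$ is integral and $s_E(x)=x+(x.E^\vee)E$ is a parallel transport Hodge isometry.

(D) {\it Contractions.} Let $f:X\to Y$ be a contraction. Then $Y$ has canonical Gorenstein singularities, $K_Y\sim 0$, $f$ is an isomorphism over the smooth locus, and $R^if_*M=0$ for $i>0$ if $M$ is $f$-nef. By \cite[Thm.2.3, Lemma 2.11]{ka}, the fibre over a point of codimension $c$ has dimension at most $c/2$, and each component of $\Sing Y$ is a Poisson subvariety which is generically symplectic. In particular $\Sing Y$ has codimension at least four if $f$ is small. The flop of a flopping contraction is again a model \cite{bchm,na2}.

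If $f$ is defined by a big and nef $\QQ$-divisor $P$, Fujiki's relation shows that a prime divisor $E$ is exceptional if and only if $q(P,E)=0$, and that in this case
\begin{equation}\label{fujiki}
D.E.P^{2n-2}=\kappa\, q(D,E)\quad\text{for all divisors } D,
\end{equation}
where $\kappa>0$ depends only on $P$. The exceptional prime divisors have negative definite Gram matrix.

(E) {\it Chambers} (\cite{av}, \cite{mo}, \cite[Thm.1.3, \S\S 5--6]{ma1}). Every hyperk\"ahler manifold carries a set of rational $(1,1)$-classes of negative square, the wall classes, whose orthogonal hyperplanes cut the positive cone into chambers, one of which is the K\"ahler cone. A class of type $(1,1)$ at both ends of a parallel transport is a wall class at both ends or at neither. In the projective case the chambers in the positive cone of $\Pic(X)_{\RR}$ are the images of the ample cones of the models under the group generated by the $s_E$. They form a locally finite family, by \cite[Cor.1.1.5]{bchm} and the discreteness of this group. A parallel transport Hodge isometry taking an ample class to an ample class is induced by an isomorphism.

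\begin{lemma}\label{generic}
Let $M$ be a line bundle with $q(M,H)>0$. Assume either that $q(M)>0$, or that $q(M)=0$, $M$ is primitive and {\rm (SYZ)} holds. Then $h^0(M)\geq\chi(M)>0$, and $h^0(M)=\chi(M)$ if $H^1(M)=0$.
\end{lemma}

\begin{proof}
A very general small deformation $(X_t,M_t)$ of $(X,M)$ has Picard number one, hence no wall classes. So $M_t$ is ample in the first case and nef in the second. Kodaira vanishing, respectively (SYZ) and (A), gives $h^0(M_t)=\chi(M)$. Now $h^0$ is upper semicontinuous, and it is locally constant at $t=0$ if $H^1(M)=0$.
\end{proof}

The next two lemmas restrict the degrees in which higher direct images can appear. For a point $y$ of a scheme $Y$, not necessarily closed, $H^i_y$ denotes local cohomology over $\O_{Y,y}$.

\begin{lemma}\label{depth}
Let $f:X\to Y$ be a contraction, $M$ a line bundle on $X$ and $y\in Y$ a point of codimension $c$. Then $H^i_y(Rf_*M)=0$ for $i<c/2$.
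\end{lemma}

\begin{proof}
Grothendieck duality gives $R\mathcal{H}om(Rf_*M,\O_Y)\cong Rf_*M^{-1}$. By local duality, $H^i_y(Rf_*M)$ is therefore the Matlis dual of $(R^{c-i}f_*M^{-1})_y$. This vanishes for $c-i>c/2$ by the bound on fibre dimensions in (D).
\end{proof}

In the following proof we deform $X$ so as to destroy all its curves, a device familiar from the study of rational curves on symplectic manifolds (see \cite[\S 2.1]{ww}).

\begin{lemma}\label{isolated}
Let $f:X\to Y$ be a contraction, $M$ a line bundle on $X$, $y\in Y$ a closed point and $i\geq 2$. If $R^{i-1}f_*M$ and $R^{i+1}f_*M$ vanish at $y$, then so does $R^if_*M$.
\end{lemma}

\begin{proof}
We work in the analytic category. Take a deformation $\X$ of $X$ over a disc with coordinate $t$, along which no nonzero rational class stays of type $(1,1)$. For all but countably many $t$, the fibre $X_t$ contains no compact curves. As $R^1f_*\O_X=0$, after shrinking the disc $f$ extends to a proper morphism $F:\X\to\Y$ to a deformation of $Y$ (\cite[Prop.11.4]{km1}, \cite[Thm.2.2]{na1}).

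If $M$ extends to a line bundle $\M$ on a neighbourhood of $f^{-1}(y)$ in $\X$, we get a long exact sequence of stalks at $y$
\begin{equation}\label{les}
\cdots\to R^{j-1}f_*M\to R^jF_*\M\xrightarrow{\ t\ }R^jF_*\M\to R^jf_*M\to\cdots.
\end{equation}
For the trivial bundle, \eqref{les} and Nakayama's lemma give $(R^jF_*\O_{\X})_y=0$ for $j>0$. By the exponential sequence, the germs of line bundles along $f^{-1}(y)$ are then classified by $H^2(f^{-1}(y),\ZZ)$, both on $X$ and on $\X$. So the extension $\M$ exists.

For the same reason $H$ extends, so $F$ is projective near $y$ and its positive dimensional fibres contain curves. Hence, near $y$, the support of $R^iF_*\M$ is an analytic set on which $t$ takes countably many values. Its germ at $y$ lies in $\{t=0\}$, so $t$ is nilpotent on $(R^iF_*\M)_y$. But $t$ is also injective there, by \eqref{les} and the vanishing of $R^{i-1}f_*M$. Thus $(R^iF_*\M)_y=0$. The vanishing of $R^{i+1}f_*M$ gives $(R^{i+1}F_*\M)_y=0$ by Nakayama's lemma, and we conclude by \eqref{les}.
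\end{proof}

We come to the main vanishing statement. Its hypothesis is modelled on the $\ZZ$-positivity of \cite{en}. Nothing is assumed on the singularities of the pair $(X,G)$.

\begin{lemma}\label{key}
Let $f:X\to Y$ be the contraction defined by a big and nef $\QQ$-divisor $P$. Let $M\sim_{\QQ}P+G$ be a divisor, where $G\geq 0$ is an exceptional $\QQ$-divisor. Assume that
\begin{itemize}
\item[$(*)$] every exceptional divisor $D>0$ has a component $E$ with $q(D-M,E)<0$.
\end{itemize}
Then $H^i(X,M)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
The image $M_Y$ of $M$ on $Y$ is an ample $\QQ$-Cartier Weil divisor, and $M=f^*M_Y+G$. As $G\geq 0$, the sheaf $\F=f_*\O_X(M)$ equals $\O_Y(M_Y)$. Hence $\F$ is Cohen--Macaulay \cite[Cor.5.25]{km2} and has no higher cohomology \cite[Thm.1-2-5]{kmm}. It remains to show that $\bigoplus_{i>0}R^if_*M=0$.

Suppose not. Let $y$ be a generic point of the support of this sheaf, and $c$ its codimension. The stalks $(R^if_*M)_y$, $i>0$, have finite length. So the triangle $\F\to Rf_*M\to\tau_{>0}Rf_*M$ gives exact sequences
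\[ H^i_y(Rf_*M)\to (R^if_*M)_y\to H^{i+1}_y(\F),\qquad i>0. \]
If $0<i<c/2$, the first term vanishes by Lemma \ref{depth}, and the last one because $i+1<c$. If $i>c/2$, the middle term vanishes by (D). Therefore $c$ is even and $R^{c/2}f_*M$ is the only higher direct image which is nonzero at $y$. The same holds at a general closed point of $\overline{\{y\}}$, and Lemma \ref{isolated} forces $c=2$.

Let a subscript $y$ denote base change to $\Spec\O_{Y,y}$. The fibre over $y$ is the union of the curves $E_y$, where $E$ runs through the prime divisors with image $\overline{\{y\}}$. Each $E_y$ is an integral projective curve over the residue field of $y$, with dualizing sheaf $\O_{E_y}(E)$. By \eqref{fujiki}, the degree of a divisor $D$ on $E_y$ is a positive multiple of $q(D,E)$.

Let $D>0$ be a combination of these prime divisors and choose $E$ as in $(*)$. By duality,
\[ H^1(E_y,M-D+E)^*\cong H^0(E_y,D-M)=0. \]
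From the sequence $0\to\O_E(M-D+E)\to\O_D(M)\to\O_{D-E}(M)\to 0$ and induction on $D$ we obtain $H^1(D_y,M)=0$ for all such $D$. The theorem on formal functions now gives $(R^1f_*M)_y=0$, a contradiction.
\end{proof}

Next we study flops. The first assertion below is a well-known consequence of the theorem of Wierzba and Wi\'sniewski; see \cite{asv} for related results.

\begin{lemma}\label{planes}
Let $f:X\to Y$ be a small contraction and $y$ a general closed point of a codimension four component $\Sigma$ of $\Sing Y$. Then the reduced fibre $\Pi$ over $y$ is a plane. Let $\ell\subset\Pi$ be a line and $M$ a line bundle on $X$. If $M.\ell\geq -2$, then $(R^if_*M)_y=0$ for all $i>0$. If $M.\ell\leq -3$, then $(R^if_*M)_y\neq 0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $Y_4\subseteq Y$ be the intersection of $2n-4$ general very ample divisors. It is normal, $X_4=f^{-1}(Y_4)$ is smooth, and we may take $y\in Y_4\cap\Sigma$. Local equations $h_1,\dots,h_{2n-4}$ of the divisors restrict to coordinates on $\Sigma$ at $y$, so by (D) the matrix of Poisson brackets $\{h_a,h_b\}$ is invertible near $y$. Hence, after shrinking $Y_4$ around $y$, the symplectic form of $X$ restricts to a symplectic form on $X_4$, and the exceptional locus of $X_4\to Y_4$ is $\Pi$, which has dimension one or two.

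By \cite[Thm.1.1]{ww}, a small contraction of a quasi-projective symplectic fourfold is locally the collapsing of the zero section of $T^*\PP^2$. Thus $\Pi\cong\PP^2$, and its conormal bundle in $X$ is an extension of $T_{\Pi}$ by a trivial bundle. The symmetric powers of the conormal bundle are therefore filtered by bundles $S^jT_\Pi$. For $j\geq 1$ the Euler sequence presents $S^jT_\Pi(e)$ as the quotient of a sum of copies of $\O(j+e)$ by a sum of copies of $\O(j+e-1)$. So $S^jT_\Pi(e)$ has no higher cohomology for $j\geq 0$ and $e\geq -2$, and the vanishing follows from the theorem on formal functions.

Since $R^3f_*$ vanishes at $y$ on all coherent sheaves, $(R^2f_*M)_y$ surjects onto $H^2(\Pi,M)$, which is nonzero if $M.\ell\leq -3$. In that case $(R^1f_*M)_y\neq 0$ by Lemma \ref{isolated}.
\end{proof}

\begin{lemma}\label{flop}
Let $f:X\to Y$ be a flopping contraction with flop $f^+:X^+\to Y$, and let $M$ be a line bundle such that $-M$ is $f$-nef.
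\begin{itemize}
\item[(1)] We have $h^1(X^+,M)\leq h^1(X,M)$, with equality if $M.\ell\geq -2$ for all the lines $\ell$ of Lemma \ref{planes}.
\item[(2)] If $\dim X=4$, $q(M)\geq 0$, $q(M,H)>0$ and $M.\ell\leq -3$ for one of these lines, then $H^2(X,M)\neq 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\F=f_*M$. Both contractions are small and $M$ is $f^+$-nef, so $\F=Rf^+_*M$ and $H^i(Y,\F)=H^i(X^+,M)$. The Leray spectral sequence gives
\[ 0\to H^1(X^+,M)\to H^1(X,M)\to H^0(Y,R^1f_*M), \]
whence the inequality. Suppose that $R^1f_*M\neq 0$, and let $y$ be a generic point of its support, of codimension $c$. The spectral sequence $H^a_y(R^bf_*M)\Rightarrow H^{a+b}_y(Rf_*M)$ gives an exact sequence
\[ H^1_y(Rf_*M)\to H^0_y(R^1f_*M)\to H^2_y(\F)=H^2_y(Rf^+_*M) \]
with nonzero middle term. Lemma \ref{depth}, applied to $f$ and to $f^+$, shows that $c\leq 4$. By (D), $y$ is then the generic point of a codimension four component of $\Sing Y$, and Lemma \ref{planes} gives $M.\ell\leq -3$ for the corresponding line. This proves (1).

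In (2) the higher direct images have finite support, so the Leray spectral sequence gives an exact sequence
\[ H^2(X,M)\to H^0(Y,R^2f_*M)\to H^3(X^+,M). \]
The middle term is nonzero by Lemma \ref{planes} and the last one is zero by (A).
\end{proof}

We can now prove the result stated in the introduction.

\begin{proof}[Proof of the Theorem]
(a) Suppose that (i) occurs, so $L\sim dL_0$ with $L_0$ primitive and $d\geq 2$. Let $X'$ be a model and $X_t$ a very general small deformation of $(X',L_0)$. As in Lemma \ref{generic}, $L_t=\pi^*\O(d)$ for a Lagrangian fibration $\pi:X_t\to\PP^n$. Hence $h^0(L_t)=\binom{n+d}{n}>n+1=\chi(L)$.

As in \cite{mat}, turn a local $1$-form on $\PP^n$ into a vector field on $X_t$ by the symplectic form, and contract it with a K\"ahler class. The resulting map $\Omega^1_{\PP^n}\to R^1\pi_*\O_{X_t}$ is an isomorphism where $\pi$ is smooth, so it is injective. By Leray, $h^1(L_t)\geq h^0(\Omega^1_{\PP^n}(d))>0$. Both inequalities pass to $X'$ by semicontinuity.

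Suppose that (ii) occurs. Then
\[ q(L-\Delta)\geq q(L)-q(\Delta)>q(L)\geq 0\quad\text{and}\quad q(L-\Delta,L)>0, \]
so $L-\Delta$ lies in the positive cone. Lemma \ref{generic} and (A) give, without any use of (SYZ),
\begin{equation}\label{extra}
h^0(L)\geq h^0(L-\Delta)\geq\chi(L-\Delta)>\chi(L).
\end{equation}
Having dealt with (i), we may assume that Lemma \ref{generic} applies to $L$. It shows that $H^1(X',L)\neq 0$ on every model.

Suppose now that neither (i) nor (ii) occurs, and let $X'$ be a model on which $P$ is nef. If $q(P)>0$, every divisor $D>0$ contracted by $P$ has $q(D)<0$, hence $q(D-L,D)<0$ because (ii) fails. So $L$ satisfies $(*)$ and Lemma \ref{key} applies, with $G=N$. If $q(P)=0$, then $0\leq q(L)=q(N)$ forces $N=0$. Thus $L$ is nef, isotropic and primitive, and $L=\pi^*\O(1)$ for a Lagrangian fibration $\pi:X'\to\PP^n$. We have $R^j\pi_*\O_{X'}\cong\Omega^j_{\PP^n}$ by \cite{mat}, and $\Omega^j_{\PP^n}(1)$ has no cohomology at all for $j\geq 1$. Again $H^i(X',L)=0$ for $i>0$.

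(b) Let $X=X_0\dashrightarrow\cdots\dashrightarrow X_r$ be the sequence of flops in (B). We claim that $h^1(X_j,L)\leq h^1(X_{j+1},L)$ for each $j$. If $L$ is nonnegative on the curves of $X_j$ that are contracted, this is Lemma \ref{flop}(1) for the inverse flop. If $L$ is negative on them, observe that the lines of Lemma \ref{planes} define plane classes $\ell$ of $X$ with $H.\ell>0$. As (iii) fails, they satisfy $L.\ell\geq -2$, and Lemma \ref{flop}(1) gives equality. Since $H^1(X_r,L)=0$ by (a), we get $H^1(X,L)=0$.

(c) Let $\dim X=4$. By (a) we may assume that (i) does not occur. Then (A) and Lemma \ref{generic} give $h^3(L)=h^4(L)=0$ and
\begin{equation}\label{h1h2}
h^1(L)=h^2(L)+h^0(L)-\chi(L)\geq h^2(L).
\end{equation}
In view of (a) and (b), it only remains to show that (iii) implies $H^1(X,L)\neq 0$.

Let $\ell$ be as in (iii), let $f:X'\to Y$ be as in Definition \ref{def:plane}, and let $\Pi\subset X'$ be the corresponding plane. Identify $H^2(X,\ZZ)$ with $H^2(X',\ZZ)$ by the given isometry, and let $A$ be the pull-back of an ample divisor on $Y$. As $A.\ell=0$ we have $q(\ell)<0$, so $\Lambda=\QQ L+\QQ\ell$ has signature $(1,1)$.

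We first reduce to Picard number two. The local Torelli theorem identifies the Kuranishi spaces of $X$ and $X'$. Let $t$ be a very general point of the smooth germ along which $\Lambda$ stays of type $(1,1)$. Then $X_t$ and $X'_t$ are projective with rational Picard group $\Lambda$, and our identification is a parallel transport Hodge isometry between them. By semicontinuity it suffices to prove that $H^1(X_t,L)\neq 0$.

By (E), the wall classes of $X_t$ and $X'_t$ are the wall classes of $X$ that lie in $\Lambda$. Such a class is never orthogonal to a K\"ahler class, so its sign on K\"ahler classes is constant in each of the two families. By the Hodge index theorem, the orthogonal projection to $\Lambda_{\RR}$ preserves the positive cone. It follows that this projection takes ample classes of $X$ to ample classes of $X_t$, and ample classes of $X'$ to ample classes of $X'_t$. In particular $X_t$ has an ample class which is positive on $\ell$, and the projection of $A$ is big and nef on $X'_t$ and orthogonal to $\ell$.

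Let $f_t$ be the contraction of $X'_t$ defined by the latter class. Since $\ell$ stays of Hodge type, $\Pi$ deforms to a plane in $X'_t$ \cite{vo}, and $f_t$ contracts it. An exceptional divisor of $f_t$ would have class in $\QQ\ell$. As $t$ is very general, this class would be effective on $X'$ as well, and orthogonal to $A$, which is impossible because $f$ is small. So $f_t$ is a flopping contraction, and Lemma \ref{flop}(2) together with \eqref{h1h2} on $X'_t$ gives
\begin{equation}\label{last}
H^1(X'_t,L)\neq 0.
\end{equation}

Now let $C_0,\dots,C_r$ be the consecutive chambers of $\Lambda_{\RR}$ leading from the ample cone of $X_t$ to that of $X'_t$. The class $\ell$ is positive on $C_0$ and $C_r$, zero on a boundary ray of $C_r$, and negative on $L$. Hence the ray between $C_j$ and $C_{j+1}$ strictly separates $C_j$ from $L$.

Starting from $Z_0=X_t$, we construct hyperk\"ahler fourfolds $Z_j$ and parallel transport Hodge isometries $\phi_j$ from $X_t$ to $Z_j$ taking $C_j$ to the ample cone, such that, with $L_j=\phi_j(L)$,
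\begin{equation}\label{step}
H^1(Z_{j+1},L_{j+1})\neq 0\quad\Longrightarrow\quad H^1(Z_j,L_j)\neq 0.
\end{equation}
Note that $L_j>0$ by Lemma \ref{generic}. The ray between $C_j$ and $C_{j+1}$ defines a contraction of $Z_j$, and $L_j$ is negative on the contracted curves. If the contraction is small, let $Z_{j+1}$ be its flop. Then \eqref{step} follows from Lemma \ref{flop}(1).

If it contracts a prime divisor $E$, put $Z_{j+1}=Z_j$ and $\phi_{j+1}=s_E\circ\phi_j$. Then $L_{j+1}=L_j-mE$, where $m=-L_j.E^\vee$ is a positive integer by (C). If $m\geq 2$, then $q(E,L_j)\leq q(E)<0$ and $H^1(Z_j,L_j)\neq 0$ by (a). If $m=1$, we use that $E$ is covered by contracted curves. This gives $H^0(E,L_j)=0$, so $H^1(L_j-E)$ injects into $H^1(L_j)$. Thus \eqref{step} holds in all cases.

Finally $(Z_r,L_r)\cong(X'_t,L)$ by (E), so \eqref{last} and \eqref{step} give $H^1(X_t,L)\neq 0$.
\end{proof}

\begin{rem}\label{open}
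We do not know whether (iii) implies $H^1(L)\neq 0$ when $\dim X\geq 6$. The bound in (iii) is nevertheless attained along every flopping contraction. Let $f:X\to Y$ and $\ell$ be as in Lemma \ref{planes}, let $A$ be ample on $Y$ and let $M.\ell\leq -3$. For $j\gg 0$ the bundle $L=M+jf^*A$ has $q(L)>0$ and no fixed components, so (i) and (ii) fail. On the other hand $L.\ell=M.\ell$ and, by Serre's theorems and Lemma \ref{planes}, $H^1(L)=H^0(R^1f_*M\otimes\O_Y(jA))\neq 0$.
\end{rem}

\begin{rem}\label{chains}
Chains of rational curves do not suffice in the theorem of \cite{kl}. To see this we extend the example in \cite[Rem.2.2]{kl}. On a K3 or Enriques surface, let $\Delta>0$ be any divisor with $\Delta^2=-2$ and negative definite support. Choose a big and nef divisor $B$ such that the curves orthogonal to $B$ are exactly the components of $\Delta$, and put $L=B+\Delta$. Then $L>0$, $L^2\geq 0$ and $L.\Delta=-2$, so $H^1(L)\neq 0$.

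We claim that $L.\Gamma\geq -1$ for every other divisor $\Gamma>0$ with $\Gamma^2=-2$. Put $b=B.\Gamma$. If $b=0$, then $\Gamma$ is supported on $\Delta$, and $(\Gamma-\Delta)^2<0$ gives $\Gamma.\Delta\geq -1$. If $b\geq 1$, the Cauchy--Schwarz inequality in $B^\perp$ gives
\[ (\Gamma.\Delta)^2\leq 2\,(2+b^2/B^2)\leq 4+b^2<(b+2)^2, \]
so $\Gamma.\Delta\geq -b-1$. This proves the claim. Taking for $\Delta$ the sum of four curves forming a $D_4$ configuration, for instance in a fibre of type $I_0^*$, we obtain a line bundle with $H^1(L)\neq 0$ which has degree at least $-1$ on every chain of smooth rational curves.
\end{rem}

\begin{defn}
Let $L$ be big, with positive part $P$. By (B), (C) and (D), the prime divisors orthogonal to $P$ are the simple roots of a finite, possibly empty, root system for the form $-q$. We call its positive roots, which are effective divisors, the {\bf roots of $L$}.
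\end{defn}

We end with four consequences of the Theorem and its proof. The first three do not use (SYZ).

\begin{cor}\label{roots}
Let $L>0$ and $q(L)\geq 0$. Then {\rm (ii)} occurs if and only if $L$ is big and $L.\Delta^\vee\leq -2$ for some root $\Delta$ of $L$.
\end{cor}

\begin{proof}
The inequality $L.\Delta^\vee\leq -2$ says that $q(\Delta,L)\leq q(\Delta)$, so one implication is clear. If (ii) occurs, then $L-\Delta$ lies in the positive cone, so $L$ is big. Pass to a model on which $P$ is nef. By \eqref{extra} and Lemma \ref{key}, $L$ does not satisfy $(*)$. Since the $\Delta^\vee$ are integral by (C), it is enough to show that any divisor $M$ with $M.\Delta^\vee\geq -1$ for all roots $\Delta$ of $L$ satisfies $(*)$.

As in \cite{kl} we remove one divisor at a time, arguing by induction on the number of roots with $M.\Delta^\vee<0$. If there are none, then $q(D-M,D)\leq q(D)<0$ for every exceptional $D>0$, and $(*)$ holds. Otherwise $M.E^\vee=-1$ for a simple root $E$. As $s_E$ permutes the other positive roots, the induction hypothesis applies to $M_1=s_E(M)=M-E$.

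Suppose that $D$ violates $(*)$ for $M$. If $E$ is not a component of $D$, then $D$ violates $(*)$ for $M_1$, by (B). If $E$ is a component, then $D\neq E$ because $q(E-M,E)=q(E)/2<0$, and $D-E$ violates $(*)$ for $M_1$. Both cases are impossible.
\end{proof}

For K3 surfaces the next formula is in \cite{bc}.

\begin{cor}\label{h0}
Let $L\sim_{\QQ}P+N$ be a big line bundle on $X$, with $q(L)$ of any sign. Then $h^0(L)=\chi(L-\lfloor N\rfloor)$. If $P$ is nef, then $H^i(L-\lfloor N\rfloor)=0$ for all $i>0$.
\end{cor}

\begin{proof}
We may assume that $P$ is nef. Put $M=L-\lfloor N\rfloor$ and $G=N-\lfloor N\rfloor$. Every member of $|L|$ contains $N$ by (B), so $h^0(M)=h^0(L)$. Given an exceptional divisor $D>0$, write $D-G=D'-D''$ with $D',D''\geq 0$ and without common components. The coefficients of $G$ are less than one, so $D'$ and $D$ have the same support. Moreover $q(D-M,D')=q(D'-D'',D')\leq q(D')<0$. Thus $(*)$ holds and Lemma \ref{key} applies.
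\end{proof}

\begin{cor}\label{enriques}
Let $\pi:X\to Z$ be the quotient by a finite group acting freely, for example the universal cover of an Enriques surface or manifold. Let $L$ be a big line bundle on $Z$ such that $q(\pi^*L)\geq 0$ and the positive part of $\pi^*L$ is nef. Then $H^i(Z,L)\neq 0$ for some $i>0$ if and only if $q(\pi^*\Delta,\pi^*L)\leq q(\pi^*\Delta)<0$ for some divisor $\Delta>0$ on $Z$.
\end{cor}

\begin{proof}
If $L$ has higher cohomology, so does $\pi^*L$, and by Lemma \ref{key} some exceptional $D>0$ satisfies $q(D-\pi^*L,E)\geq 0$ for all its components $E$. By (B), this property passes to the coefficientwise maximum of the translates of $D$ under the group. That maximum is a pull-back $\pi^*\Delta$, and $\Delta$ is as required.

Conversely, let $\Delta$ be given and put $d=\deg\pi$. The negative part $N$ of $\pi^*L$ is invariant, so $\lfloor N\rfloor=\pi^*B$ with $B\geq 0$, and $L-B$ has no higher cohomology by Corollary \ref{h0}. That corollary and \eqref{extra} give
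\[ d\,h^0(L)\geq d\,\chi(L-B)=h^0(\pi^*L)>\chi(\pi^*L)=d\,\chi(L).\qedhere \]
\end{proof}

\begin{cor}\label{k32}
Let $X$ be of $K3^{[2]}$ type, and let $L>0$ with $q(L)\geq 0$. Call $D\in\Pic(X)$ even if $q(D,\cdot)$ takes only even values on $H^2(X,\ZZ)$. Then $H^1(L)\neq 0$ if and only if $L$ is isotropic and not primitive, or some $D\in\Pic(X)$ with $q(D,H)>0$ satisfies one of the following:
\begin{itemize}
\item[(1)] $q(D)=-2$, $D$ is not even and $q(D,L)\leq -2$;
\item[(2)] $q(D)=-2$, $D$ is even and $q(D,L)\leq -4$;
\item[(3)] $q(D)=-10$, $D$ is even and $q(D,L)\leq -6$.
\end{itemize}
\end{cor}

\begin{proof}
For $q(D)=-2$ and $q(D,H)>0$, put $\Delta=2D$ if $D$ is even and $\Delta=D$ otherwise. By Markman's classification \cite{ma2}, these classes $\Delta$ are effective and include all prime divisors of negative square, hence all roots of $L$. By Corollary \ref{roots}, (ii) is therefore equivalent to the occurrence of (1) or (2).

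By \cite{ht,mo}, the remaining wall classes are the multiples of the even classes $D$ with $q(D)=-10$, and a line in a plane has square $-5/2$. A facet of a chamber lying in such a $D^\perp$ gives a flopping contraction, since no prime divisor is proportional to $D$. So by (E) and Lemma \ref{planes} the plane classes are exactly the classes $D/2$, and (iii) is equivalent to (3). We conclude by part (c) of the Theorem.
\end{proof}

\begin{thebibliography}{DHMV}

\bibitem[ASV]{asv} E.~Amerik, A.~Soldatenkov, M.~Verbitsky. \textit{Birational geometry of hyperk\"ahler manifolds and the Hu--Yau conjecture}. arXiv:2510.24454.

\bibitem[AV]{av} E.~Amerik, M.~Verbitsky. \textit{Rational curves on hyperk\"ahler manifolds}. Int. Math. Res. Not. (2015).

\bibitem[BCHM]{bchm} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan. \textit{Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. \textbf{23} (2010).

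\bibitem[Bo]{bo} S.~Boucksom. \textit{Divisorial Zariski decompositions on compact complex manifolds}. Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem[BC]{bc} C.~R.~Brodie, A.~Constantin. \textit{Cohomology chambers on complex surfaces and elliptically fibered Calabi--Yau three-folds}. arXiv:2009.01275.

\bibitem[Br]{br} B.~Broer. \textit{Line bundles on the cotangent bundle of the flag variety}. Invent. Math. \textbf{113} (1993).

\bibitem[DHMV]{dhmv} O.~Debarre, D.~Huybrechts, E.~Macr\`i, C.~Voisin. \textit{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}. arXiv:2201.08152.

\bibitem[En]{en} M.~Enokizono. \textit{An integral version of Zariski decompositions on normal surfaces}. arXiv:2007.06519.

\bibitem[HT]{ht} B.~Hassett, Y.~Tschinkel. \textit{Moving and ample cones of holomorphic symplectic fourfolds}. Geom. Funct. Anal. \textbf{19} (2009).

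\bibitem[Hu]{hu} D.~Huybrechts. \textit{Compact hyperk\"ahler manifolds: basic results}. Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem[Ji]{ji} C.~Jiang. \textit{Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds}. J. Algebraic Geom. \textbf{32} (2023).

\bibitem[Ka]{ka} D.~Kaledin. \textit{Symplectic singularities from the Poisson point of view}. J. Reine Angew. Math. \textbf{600} (2006).

\bibitem[KV]{kv} L.~Kamenova, M.~Verbitsky. \textit{Lagrangian fibrations on hyperk\"ahler manifolds have no multiple fibers in codimension one}. arXiv:2609.14804.

\bibitem[KMM]{kmm} Y.~Kawamata, K.~Matsuda, K.~Matsuki. \textit{Introduction to the minimal model problem}. Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[KOS]{kos} Y.-J.~Kim, K.~Oguiso, E.~Shinder. \textit{Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}. arXiv:2608.10102.

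\bibitem[KL]{kl} A.~L.~Knutsen, A.~F.~Lopez. \textit{A sharp vanishing theorem for line bundles on K3 or Enriques surfaces}. Proc. Amer. Math. Soc. \textbf{135} (2007); arXiv:math/0610068.

\bibitem[KM1]{km1} J.~Koll\'ar, S.~Mori. \textit{Classification of three-dimensional flips}. J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[KM2]{km2} J.~Koll\'ar, S.~Mori. \textit{Birational geometry of algebraic varieties}. Cambridge Tracts in Math. \textbf{134}, 1998.

\bibitem[Ma1]{ma1} E.~Markman. \textit{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}. In: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011.

\bibitem[Ma2]{ma2} E.~Markman. \textit{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}. Kyoto J. Math. \textbf{53} (2013).

\bibitem[Mat]{mat} D.~Matsushita. \textit{Higher direct images of dualizing sheaves of Lagrangian fibrations}. Amer. J. Math. \textbf{127} (2005).

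\bibitem[MZ]{mz} D.~Matsushita, D.-Q.~Zhang. \textit{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}. Math. Res. Lett. \textbf{20} (2013); arXiv:0907.5311.

\bibitem[Mo]{mo} G.~Mongardi. \textit{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}. Asian J. Math. \textbf{19} (2015).

\bibitem[Na1]{na1} Y.~Namikawa. \textit{Deformation theory of singular symplectic $n$-folds}. Math. Ann. \textbf{319} (2001).

\bibitem[Na2]{na2} Y.~Namikawa. \textit{On deformations of $\QQ$-factorial symplectic varieties}. J. Reine Angew. Math. \textbf{599} (2006).

\bibitem[O1]{o1} OpenAI. \textit{Projective-space bases of Lagrangian fibrations}. Preprint, 2026, github.com/openai/math.

\bibitem[O2]{o2} OpenAI. \textit{The strong hyperk\"ahler SYZ conjecture}. Preprint, 2026, github.com/openai/math.

\bibitem[Ri]{ri} U.~Rie\ss. \textit{Base divisors of big and nef line bundles on irreducible symplectic varieties}. arXiv:1807.05192.

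\bibitem[RO]{ro} \'A.~D.~R\'ios Ortiz. \textit{Higher Gaussian maps on K3 surfaces}. Int. Math. Res. Not. (2024).

\bibitem[Ve]{ve} M.~Verbitsky. \textit{Quaternionic Dolbeault complex and vanishing theorems on hyperk\"ahler manifolds}. Compos. Math. \textbf{143} (2007); arXiv:math/0604303.

\bibitem[Vo]{vo} C.~Voisin. \textit{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}. In: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179}, 1992.

\bibitem[WW]{ww} J.~Wierzba, J.~A.~Wi\'sniewski. \textit{Small contractions of symplectic $4$-folds}. Duke Math. J. \textbf{120} (2003); arXiv:math/0201028.

\end{thebibliography}

\end{document}
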